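\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Do}{\Delta^{\circ}}

\title{Endogenous Attention and the Spread of Many Kinds of News}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a social media platform with any finite number of story types. Users choose what to learn about a story before sharing it, at a uniformly posterior-separable cost. If users have the same tastes, the platform's composition converges almost surely for almost every inflow of new stories. With Shannon costs it converges for every inflow, and the limits have a closed form. If tastes differ, anything goes. With $d+1$ story types and any regular cost function, nearly identical users who all want to share only true stories can make the rescaled share of true stories follow any differential equation of order $d$, to any accuracy. Three types suffice for this share to fail to converge with probability one. Convergence also fails in the model of Danenberg and Fudenberg (2024) once false stories have two levels of credibility.
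\end{abstract}

\section{Introduction}

This paper asks whether a social media platform settles down when its stories differ in more than their veracity. In Danenberg and Fudenberg (2024), henceforth DF, the mix of stories determines how much attention users pay, and attention determines which stories are copied. DF prove that the share of true stories converges, and they evaluate interventions by their effect on its limit. Veracity is the only lasting difference between their stories, so the state is a single number. Their conclusion notes that further story characteristics lead to dynamics in two or more dimensions, and leaves those dynamics open.

We allow any finite number of story types. Each period a user draws a story, chooses a signal about its type, and decides whether to share it. Signals have a uniformly posterior-separable cost, such as the Shannon cost of rational inattention. Every user gains from sharing any true story and loses from sharing any false one. Users can differ only in the sizes of these gains and losses.

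Our first result is that with common tastes the platform converges, however many types there are (Theorem \ref{t:conv}). The possible limits are found by solving a static attention problem and one quadratic equation. With Shannon costs we obtain them explicitly, together with the exact level of reach at which path dependence appears (Theorem \ref{t:shannon}). As long as users continue to screen and share, the long-run mix of the stories they share does not depend on reach at all.

Our main result is that without common tastes, optimizing behavior leaves the form of the long-run dynamics unrestricted (Theorem \ref{t:any}). Take any regular cost function on $d+1\ge3$ types and any differential equation of order $d$. There is a platform, with tastes as close to common as we like, on which the share of true stories eventually obeys that equation, up to a change of units and an arbitrarily small error. In particular, the share can fail to converge with probability one from every initial stock. The fluctuations in this construction are small. If the cost function may also be chosen, the platform can alternate forever between being almost entirely true and almost entirely false (Theorem \ref{t:large}).

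These results use a different attention technology from DF's, so we also return to their model. We change one thing: false stories come in two levels of credibility. For an open set of parameters, the share of true stories then almost surely has no limit (Theorem \ref{t:df}).

\subsection*{Technical Summary}

A user who pays attention splits her prior into two posteriors, one at which she shares and one at which she does not. Her sharing moves the platform along the segment that joins them. The solution of the dual of her attention problem is constant on this segment. So with common tastes only the inflow of new stories moves the dual solution, and we show that it does so monotonically. This gives a Lyapunov function in every dimension.

With different tastes there is no common dual solution. We compute the aggregate effect of a group of users who differ only in their willingness to share. Near a given point, combinations of such groups generate every gradient field, in the metric given by the Hessian of the cost function. The third derivative of the cost function adds a rotation. We then show that any one nonzero rotation, together with all gradient fields, reproduces every scalar equation of order $d$. The construction is global, which is why it yields statements that hold with probability one.

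\section{Related Literature}

\subsubsection*{Theory of Online Misinformation}
We take from DF the timing, the urn formulation, and the question. The other close paper is Dasaratha and He (2026), which studies how a news feed's weight on popular stories affects learning. Both papers reduce the platform to a one-dimensional state and prove that it converges. Papanastasiou (2020) and Acemoglu, Ozdaglar, and Siderius (2024) follow a single story. We know of no earlier characterization of the joint dynamics of attention and composition with many story types.

\subsubsection*{Rational Inattention}
Shannon costs come from Sims (2003), and their implications for discrete choice from Mat\v{e}jka and McKay (2015). Caplin and Dean (2013) and Caplin, Dean, and Leahy (2022) develop posterior-separable costs, their Lagrangian solution, and the local invariance of optimal posteriors. Parts (a) and (c) of Lemma \ref{l:static} are versions of their results. Barilla (2025) finds periodic learning by a single agent who tracks an exogenous binary state and pays a fixed cost for each update. Here the prior is produced by other agents' choices.

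\subsubsection*{Arbitrary Dynamics and Urns}
Theorem \ref{t:any} is in the tradition of Sonnenschein (1973), Mantel (1974), and Debreu (1974) for excess demand, Smale (1976) for competing species, and Boldrin and Montrucchio (1986) for optimal growth. Its proof borrows approximation by ridge functions (Lin and Pinkus, 1993) and the rescaling used to study nilpotent singularities (see Barrientos, Ib\'a\~nez, and Rodr\'iguez, 2011). Bena\"im and Hirsch (1995) show that urns with freely specified transition probabilities can cycle, and Vyas et al.\ (2026) find cycles in discontinuous multi-type game dynamics. Our transition probabilities must come from optimal attention by users who agree on which stories deserve to be shared.

\section{Model}

There are $d+1$ story types. Each type is either true or false, and there is at least one of each. Let $\Delta$ be the simplex of distributions over types, $\Do$ its relative interior, and $E=\{\xi\in\R^{d+1}:\sum_i\xi_i=0\}$ its tangent space. Write $y(x)$ for the total weight that $x$ puts on true types, and $\one=(1,\dots,1)$.

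The stock of stories in period $n$ is a vector $z_n$ with positive real entries. Its total is $|z_n|$, its composition is $x_n=z_n/|z_n|$, and the share of true stories is $y_n=y(x_n)$. In each period:
\begin{enumerate}
\item A new user arrives, with a taste vector $u\in\R^{d+1}$ drawn independently from $\nu$.
\item She draws a story at random. As in DF, she knows $x_n$. She does not observe the story's type.
\item She chooses any signal about the type. If it induces the random posterior $\gamma$, she pays $\beta\,(\mathbb E H(\gamma)-H(x_n))$, where $\beta>0$.
\item She decides whether to share. Sharing a story of type $i$ pays $u_i$ and adds $\rho>0$ copies of it. Not sharing pays $0$.
\item A vector $\pi\in\Do$ of new stories is added.
\end{enumerate}
Thus the \emph{reach} $\rho$ is measured relative to the inflow of new stories. A taste vector is \emph{admissible} if $u_i>0$ for every true type and $u_i<0$ for every false type. We assume that $\nu$ is supported on a compact set of admissible vectors. We call $(H,\beta,\nu,\pi,\rho)$ a \emph{platform}. Throughout, smooth means $C^\infty$.

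\begin{assumption}\label{a:H}
$H$ is \emph{regular}: it is continuous on $\Delta$ and smooth on $\Do$, its Hessian on $E$ satisfies $\nabla^2H\ge c_HI$ for some $c_H>0$, and $\|\nabla H(x)\|\to\infty$ as $x$ approaches the boundary of $\Delta$.
\end{assumption}

The Shannon cost, $H(x)=\sum_ix_i\log x_i$, is regular.

\subsection*{Discussion}
A type can record a story's topic, slant, or lasting appeal. The function $H$ determines which types are hard to tell apart, so it plays the part of DF's credibility parameter. The model does not nest theirs. Their users choose from a one-parameter family of signals and observe an interest level for free. Section \ref{s:df} treats that technology.

\section{Optimal Attention and the Sharing Decision}

Fix $u\notin\R\one$ and put $w=u/\beta$. For $p\in\R^{d+1}$, let $H^*(p)=\max_{\gamma\in\Delta}\{p\cdot\gamma-H(\gamma)\}$ and let $\Gamma(p)$ be the maximizer. The dual of the user's problem at $x\in\Do$ is
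\begin{equation}\label{e:dual}
\max_p\ p\cdot x\quad\text{subject to}\quad H^*(p)\le0,\quad H^*(p+w)\le0 .
\end{equation}
Let $T_\gamma\in\R^{d+1}$ represent the tangent to $H$ at $\gamma$, so that $T_\gamma\cdot x=H(\gamma)+\nabla H(\gamma)\cdot(x-\gamma)$ on $\Delta$. A \emph{chord} is a segment $[\gamma^0,\gamma^1]\subset\Do$ with $T_{\gamma^1}-T_{\gamma^0}=w$.

\begin{lemma}\label{l:static}
\begin{enumerate}
\item[(a)] Problem \eqref{e:dual} has a unique solution $p(x)$. With $\gamma^0=\Gamma(p(x))$ and $\gamma^1=\Gamma(p(x)+w)$, there is a unique $P\in[0,1]$ such that $x=(1-P)\gamma^0+P\gamma^1$. Under every optimal strategy the user shares with probability $P$, holds posterior $\gamma^1$ when she shares, and holds $\gamma^0$ when she does not.
\item[(b)] For each compact $K\subset\Do$ there is $c>0$ such that
\[(x-x')\cdot(p(x)-p(x'))\ge c\|p(x)-p(x')\|^2\qquad(x,x'\in K).\]
The maps $p,\gamma^0,\gamma^1,P$ are continuous in $(x,u)$. They are Lipschitz on $K$, locally uniformly in $u$.
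\item[(c)] If both constraints bind at $p(x)$, then $\{x':p(x')=p(x)\}$ is the chord $[\gamma^0,\gamma^1]$, and every chord arises in this way. Otherwise this set is $\{x\}$, and $P\in\{0,1\}$.
\end{enumerate}
\end{lemma}

Lemma \ref{l:urn} below is proved in Appendix B, and the other results in the text are proved in Appendix A. We add a subscript $u$ when the taste vector matters, and define
\[v_u(x)=P_u(\gamma^1_u-x)=P_u(1-P_u)(\gamma^1_u-\gamma^0_u),\qquad \bar P(x)=\int P_u(x)\,d\nu(u).\]
The vector $v_u$ is the expected effect of the user's sharing on the composition. It vanishes unless she pays attention.

\section{Dynamics}

\subsection{The Discrete-Time Stochastic Process}

A user draws and shares type $i$ with probability $P_u\gamma^1_{u,i}$. The expected change in $x_n$ is therefore $g(x_n)/|z_n|+O(n^{-2})$, where $g$ is the right side of the \emph{limit ODE}
\begin{equation}\label{e:ode}
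\dot x=g(x):=\pi-x+\rho\int v_u(x)\,d\nu(u).
\end{equation}
Period $n$ corresponds to time $\sum_{k<n}1/|z_k|$, which is of order $\log n$. A \emph{steady state} is a zero of $g$. Let $\Lambda$ be the set of accumulation points of $x_n$. Call a compact set $D\subset\Do$ a \emph{trap} if, for some $T>0$, every solution that starts in $D$ is in the interior of $D$ at all times in $[T,T+1]$. The next lemma collects standard facts about urns in the form we need.

\begin{lemma}\label{l:urn}
\begin{enumerate}
\item[(a)] Almost surely, $\Lambda$ is a compact connected subset of $\Do$ that is invariant and internally chain transitive for \eqref{e:ode}.
\item[(b)] Let $\hat x$ be a steady state near which $g$ and $\bar P$ are smooth. If $0<\bar P(\hat x)<1$ and $Dg(\hat x)$ has an eigenvalue with positive real part, then $\mathbb P(x_n\to\hat x)=0$.
\item[(c)] Let $D$ be a trap with an interior point $\bar x\ge\pi/(1+\rho)$. Suppose that $\bar P>0$ on a set $\{x\in\Do:b\cdot x>0\}$ that contains $x_0$ and $\bar x$. Then $\Lambda$ meets $D$ with positive probability.
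\end{enumerate}
\end{lemma}

\subsection{Common Tastes}

Suppose that $\nu$ is a point mass.

\begin{lemma}\label{l:lyap}
Along every solution of \eqref{e:ode}, $\pi\cdot p(x(t))$ is nondecreasing. It is constant on a time interval only if $p(x(t))$ is constant there.
\end{lemma}

Call a chord \emph{aligned} if the line through it contains $\pi$, that is, if $\pi=(1-s)\gamma^0+s\gamma^1$ for some $s\in\R$. Which chords are aligned does not depend on $\rho$.

\begin{theorem}[Convergence]\label{t:conv}
Suppose that tastes are common. For Lebesgue-almost every $\pi$ there are at most countably many aligned chords, and with Shannon costs there is exactly one for every $\pi$. Whenever there are at most countably many, $x_n$ converges almost surely to a steady state, for every $\rho$ and $z_0$. The limit is either $\pi$ or a point $(1-P)\gamma^0+P\gamma^1$ of an aligned chord, where $P\in(0,1)$ solves
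\begin{equation}\label{e:quad}
P-\rho P(1-P)=s .
\end{equation}
\end{theorem}

\subsection{Different Tastes}

A \emph{band} is a group of users with tastes $a-t\one$, where $a\notin\R\one$ is fixed and the threshold $t$ has a smooth, compactly supported density $k\ge0$ of any total mass. Let $a^\sharp(x)\in E$ solve $\nabla^2H(x)(a^\sharp(x),\xi)=a\cdot\xi$ for all $\xi\in E$.

\begin{lemma}\label{l:band}
Let $V_\beta(x)=\beta^2\int k(t)\,v_{a-t\one}(x)\,dt$. There is a constant $C$, depending only on $a$ and $H$, such that $\|V_\beta\|\le C\sup k$ on $\Do$. Near any compact subset of $\Do$, both $V_\beta$ and $\int k(t)P_{a-t\one}\,dt$ are smooth for large $\beta$, and
\[V_\beta(x)\ \longrightarrow\ \tfrac16\,k(a\cdot x)\,\big(a\cdot a^\sharp(x)\big)\,a^\sharp(x)\qquad\text{as }\beta\to\infty,\]
uniformly together with derivatives of each order.
\end{lemma}

The factor $a\cdot a^\sharp(x)$ measures the width of the range of thresholds at which users pay attention. Without it, the limit would be a gradient in the metric $\nabla^2H$. Its variation is the source of the rotation $A$ in the next lemma.

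\begin{lemma}\label{l:real}
Let $d\ge2$. Fix a regular $H$, an admissible $\bar u$, and $\eta>0$. There are a point $x^*\in\Do$, an inner product $\langle\cdot,\cdot\rangle$ on $E$ with norm $\|\cdot\|_*$, and an antisymmetric map $A\ne0$ on $E$ with the following property.

Let $\Phi:E\to\R$ be smooth, with $\langle\nabla\Phi(\xi),\xi\rangle<0$ for $\|\xi\|_*\ge R$, and let $r\ge1$ and $\eta'>0$. Then there are $\epsilon>0$ and a platform, with cost function $H$ and all tastes within $\eta$ of $\bar u$, such that $\hat g(\xi)=g(x^*+\epsilon\xi)/\epsilon$ satisfies:
\begin{enumerate}
\item[(a)] on $\{\|\xi\|_*\le R\}$, $\hat g$ is within $\eta'$ of $A\xi+\nabla\Phi(\xi)$ in $C^r$;
\item[(b)] $\langle\hat g(\xi),\xi\rangle<0$ whenever $\|\xi\|_*\ge R$ and $x^*+\epsilon\xi\in\Do$.
\end{enumerate}
Moreover, $g$ and $\bar P$ are smooth near the ball $\{\|x-x^*\|_*\le\epsilon R\}$, and $\pi$ lies outside this ball. All of this remains true for nearby $(\pi,\rho)$.
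\end{lemma}

Here $\nabla\Phi$ is the gradient for the inner product $\langle\cdot,\cdot\rangle$.

Call a smooth $f:\R^d\to\R$ a \emph{law of motion} if it equals $f_0(Y)=-\sum_{j=1}^d\binom d{j-1}Y_j$ outside a compact set. The equation $Y^{(d)}=f_0(Y,\dots,Y^{(d-1)})$ has all its characteristic roots at $-1$, so this condition keeps solutions bounded. It places no restriction on $f$ in any given bounded region.

\begin{theorem}[Anything Goes]\label{t:any}
Let $d\ge2$. Fix a regular $H$, an admissible $\bar u$, a law of motion $f$, a closed ball $B\subset\R^d$, an integer $r\ge1$, and $\eta>0$. There are a platform with cost function $H$ and all tastes within $\eta$ of $\bar u$, a compact set $D\subset\Do$, and numbers $y^*,\epsilon,\sigma>0$ such that:
\begin{enumerate}
\item[(a)] Every solution of \eqref{e:ode} enters $D$ and stays there. From every initial stock, almost surely $x_n\in D$ for all large $n$.
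\item[(b)] For a solution that starts in $D$, let $Y(t)=\big(y(x(t/\sigma))-y^*\big)/\epsilon$. The map $J$ that sends $x(0)$ to $(Y(0),Y'(0),\dots,Y^{(d-1)}(0))$ is a diffeomorphism of $D$ onto a set containing $B$, and
\[Y^{(d)}=\tilde f\big(Y,Y',\dots,Y^{(d-1)}\big),\qquad\text{where }\|\tilde f-f\|_{C^r(J(D))}<\eta .\]
\end{enumerate}
The same conclusions hold for all nearby $(\pi,\rho)$.
\end{theorem}

The order of the equation equals the dimension of the state space, so the construction uses no spare types. Since the approximation is in $C^r$, hyperbolic periodic orbits and horseshoes of the target equation carry over to the limit ODE. Third-order equations can already be chaotic (Arneodo, Coullet, and Tresser, 1982).

\begin{corollary}[Nonconvergence]\label{c:non}
Let $d\ge2$. For every regular $H$, admissible $\bar u$, and $\eta>0$, there is a platform with cost function $H$ and tastes within $\eta$ of $\bar u$ on which, from every initial stock, $y_n$ almost surely does not converge. This holds for an open set of $(\pi,\rho)$.
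\end{corollary}

In Theorem \ref{t:any} the amplitude $\epsilon$ and the speed $\sigma$ are small, and $\beta$ and $\rho$ are large. The next result shows that the model does not force fluctuations to be small. Here we choose the cost function, and tastes are not close to common.

\begin{theorem}[Large Swings]\label{t:large}
For every $d\ge2$ and $\eta\in(0,\frac12)$ there is a platform on which, from every initial stock with $y_0\ge\eta$, there is positive probability that $\liminf y_n<\eta$ and $\limsup y_n>1-\eta$.
\end{theorem}

\subsection{Two Levels of Credibility}\label{s:df}

We now use DF's technology. Each period one true story is added, along with $\kappa_i$ false stories of credibility $\theta_i$ for $i=1,2$. A user finds a true story very interesting ($I$) with probability $\frac12$, and a false story with probability $\delta$. Otherwise she finds it mildly interesting ($M$). She observes this interest level and the composition of the platform, and chooses attention $a\in[0,1]$ at cost $\beta a^2$. A true story always passes her check. A false story of credibility $\theta_i$ passes with probability $\theta_i(1-a)$. Sharing adds $\rho$ copies. It pays $1$, less $\mu$ if the story is false, plus $\lambda$ if it is very interesting. Indifferent users may randomize in any way. When $\theta_1=\theta_2$ this is DF's model, and their Theorem 2 shows that $y_n$ converges.

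\begin{theorem}[Two Credibility Levels]\label{t:df}
For all sufficiently large $\beta$ and all parameters in a neighborhood of
\[\rho=5,\quad\kappa=(0.5,\,0.04),\quad\theta=(0.2,\,0.96),\quad\delta=0.75,\quad\mu=14,\quad\lambda=0.05,\]
and from every initial stock, $y_n$ almost surely does not converge.
\end{theorem}

\subsection*{Discussion}
In Theorem \ref{t:df}, sharing very interesting stories has two effects that work at different speeds. It quickly dilutes the implausible false stories, which makes sharing more attractive. It slowly builds up the plausible ones, which makes sharing less attractive. The slow effect rules out a steady state at which users strictly prefer one rule. In one dimension the platform would then rest where they are indifferent, as DF show. Here the fast effect pushes it away from indifference. Because $\beta$ is large, the example works through the decision whether to consider a story at all, not through the level of attention.

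\section{Comparative Statics}

Suppose that tastes are common and costs are Shannon. Let $b_i=e^{u_i/\beta}-1$, and let $s$ be the unique solution of
\begin{equation}\label{e:s}
\sum_i\frac{\pi_ib_i}{1+sb_i}=0
\end{equation}
at which all denominators are positive. When the square root is real, define
\[P^+=\frac{\rho-1+\sqrt{(\rho-1)^2+4\rho s}}{2\rho},\qquad x_i^+=\pi_i\,\frac{1+P^+b_i}{1+sb_i}.\]

\begin{theorem}[Limit Points with Shannon Costs]\label{t:shannon}
The following hold almost surely.
\begin{enumerate}
\item[(a)] If $s\ge1$, then $x_n\to\pi$. If $0<s<1$, then $x_n\to x^+$.
\item[(b)] Suppose $s<0$, and let $\bar\rho>1$ solve $(\bar\rho-1)^2=4\bar\rho|s|$. If $\rho<\bar\rho$ or $b\cdot x_0\le0$, then $x_n\to\pi$. If $\rho>\bar\rho$ and $b\cdot x_0>0$, then $x_n$ converges to $\pi$ or to $x^+$, and each has positive probability.
\end{enumerate}
\end{theorem}

In the omitted cases, $s=0$ and $\rho=\bar\rho$, convergence still follows from Theorem \ref{t:conv}.

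\medskip\noindent\textbf{The role of $\rho$.}
At $x^+$, the stories that users share have composition $\gamma^1_i=\pi_i(1+b_i)/(1+sb_i)$, which does not involve $\rho$. Greater reach raises $P^+$ and so raises the share of true stories. But users then screen less, by just enough to leave the mix they share unchanged. As $\rho\to\infty$, $x^+$ tends to $\gamma^1$, so a positive share of false stories remains even though users are discerning. In DF, by contrast, that share tends to zero under the rules for which users are always discerning.

\medskip\noindent\textbf{The role of $\pi$.}
We have $s<0$ if and only if $b\cdot\pi<0$. In that case a user who faced the raw inflow would share nothing. Sharing can then survive only if reach is at least $\bar\rho$, and above $\bar\rho$ its survival depends on the platform's history.

\section{Conclusion}

Steady-state analysis of misinformation extends to any number of story types when users have common tastes and flexible attention. It does not follow from rationality and a shared preference for the truth alone. Under those assumptions the share of true stories can follow any law of motion of the order that the number of types allows. With several kinds of stories and users, convergence therefore has to be checked before steady states are used to evaluate a policy. Our examples are constructed, and we do not know how common persistent fluctuations are under estimated distributions of tastes.

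\appendix
\section*{Appendix A: Proofs}

\begin{proof}[Proof of Lemma \ref{l:static}]
By Assumption \ref{a:H}, $\Gamma(p)$ is interior, and by the inverse function theorem it is smooth. We have $\nabla H^*=\Gamma$ and $H^*(p+t\one)=H^*(p)+t$, and the Hessian of $H^*$ is positive definite on $E$. Also, $H^*(p)=0$ if and only if $p=T_{\Gamma(p)}$.

The feasible set of \eqref{e:dual} is closed, convex, and bounded above in each coordinate, and it has a strictly feasible point. So solutions exist, and they stay bounded as $x$ ranges over a compact $K\subset\Do$. By the Kuhn--Tucker theorem, a feasible $p$ is a solution if and only if
\begin{equation}\label{e:kt}
x=(1-P)\Gamma(p)+P\,\Gamma(p+w)
\end{equation}
for some $P\in[0,1]$, with positive weight only on binding constraints.

Let $p,p'$ be solutions at $x,x'\in K$, and let $q$ be the orthogonal projection of $p-p'$ on $E$. If constraint $j\in\{0,1\}$ binds at $p$, then
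\[0\ge H^*(p'+jw)-H^*(p+jw)\ge\Gamma(p+jw)\cdot(p'-p)+c'\|q\|^2,\]
with $c'>0$ uniform on $K$ and locally uniform in $u$. Averaging with the weights in \eqref{e:kt} gives $x\cdot(p-p')\ge c'\|q\|^2$. Optimality of $p'$ gives $x'\cdot(p-p')\le0$. Hence $p-p'$ has both a nonnegative and a nonpositive coordinate, so each of its coordinates is at most $2\|q\|$ in absolute value. This proves the inequality in (b), and with it the uniqueness and the Lipschitz property of $p$. Continuity in $(x,u)$ follows from the maximum theorem. These properties pass to $\gamma^0$, $\gamma^1$, and $P=w\cdot(x-\gamma^0)/w\cdot(\gamma^1-\gamma^0)$, whose denominator is positive because $w\notin\R\one$. Part (c) follows from \eqref{e:kt}.

For (a), let $j=1$ denote sharing and $j=0$ not sharing. At any posterior $\gamma$,
\[jw\cdot\gamma-H(\gamma)\le H^*(p+jw)-p\cdot\gamma\le-p\cdot\gamma .\]
Posteriors average to $x$, so every strategy yields at most $\beta(H(x)-p\cdot x)$. Equality holds if and only if action $j$ is taken only at $\Gamma(p+jw)$, and only if constraint $j$ binds. By \eqref{e:kt} the bound is attained.
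\end{proof}

\begin{proof}[Proof of Lemma \ref{l:lyap}]
The path $p(t)=p(x(t))$ is locally Lipschitz. Fix $t>0$ at which it is differentiable. By Lemma \ref{l:static}(b), $\dot x\cdot\dot p\ge c\|\dot p\|^2$. The function $t'\mapsto x(t)\cdot p(t')$ is maximized at $t'=t$, so $x\cdot\dot p=0$. If $P>0$, the nonpositive function $t'\mapsto H^*(p(t')+w)$ vanishes at $t$, so $\gamma^1\cdot\dot p=0$. Therefore
\[\pi\cdot\dot p=\big(\pi-x+\rho P(\gamma^1-x)\big)\cdot\dot p=\dot x\cdot\dot p\ge c\|\dot p\|^2 .\]
Integrating gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Chords correspond to points of $\mathcal M=\{p:H^*(p)=H^*(p+w)=0\}$. The gradients $\Gamma(p)$ and $\Gamma(p+w)$ are distinct points of $\Delta$, so they are linearly independent and $\mathcal M$ is a smooth manifold of dimension $d-1$. The map $(p,s)\mapsto(1-s)\Gamma(p)+s\Gamma(p+w)$ sends $\mathcal M\times\R$ smoothly into the affine hull of $\Delta$, and both have dimension $d$. By Sard's theorem almost every $\pi$ is a regular value. Its preimage is then discrete, and so countable.

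With Shannon costs $T_\gamma=(\log\gamma_i)_i$, so chords are given by $\gamma^1_i=(1+b_i)\gamma^0_i$ with $b\cdot\gamma^0=0$. A chord is aligned if and only if $\gamma^0_i=\pi_i/(1+sb_i)$ and \eqref{e:s} holds. (These conditions imply $\sum_i\gamma_i^0=1$.) Since $b$ has entries of both signs, the left side of \eqref{e:s} decreases strictly from $+\infty$ to $-\infty$ on the interval where the denominators are positive. So exactly one chord is aligned.

Now suppose that at most countably many chords are aligned, and let $L(x)=\pi\cdot p(x)$. If $L$ is constant on the forward orbit of $x$, then so is $p$, by Lemma \ref{l:lyap}. Lemma \ref{l:static}(c) leaves two cases. In the first, the orbit is a single point with $v_u(x)=0$, so $x=\pi$. In the second, the orbit stays in a chord. Then $g(x)$ and $v_u(x)$ are both parallel to the chord, hence so is $\pi-x$, and the chord is aligned. Thus $p$ and $L$ take only countably many values on such orbits.

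By Lemma \ref{l:urn}(a) and Lemma \ref{l:chain} in Appendix B, $L$ is almost surely constant on $\Lambda$. So $p(\Lambda)$ is countable and connected, and hence is a single point. Either $\Lambda=\{\pi\}$, or $\Lambda$ lies in one aligned chord. On that chord \eqref{e:ode} reads
\begin{equation}\label{e:P}
\dot P=s-P+\rho P(1-P).
\end{equation}
The right side has at most two zeros. Applying Lemma \ref{l:chain} to its antiderivative shows that $\Lambda$ consists of zeros, and so is a single one. If that zero is $P=0$ or $P=1$, then $s=P$ and the point is $\pi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:band}]
Put $h=1/\beta$. Write a segment through $x$ as $\gamma^0=x-Phe$ and $\gamma^1=x+(1-P)he$, with $e\in E$ and $P\in[0,1]$. It is a chord for $a-t\one$ if and only if the affine functions $T_{\gamma^1}-T_{\gamma^0}$ and $h(a-t\one)$ have the same slope and the same value at $x$. These two conditions are
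\begin{gather}
\int_{-P}^{1-P}\nabla^2H(x+she)(e,\xi)\,ds=a\cdot\xi\quad\text{for all }\xi\in E,\label{e:slope}\\
t=a\cdot x+h\psi,\qquad\psi:=\int_{-P}^{1-P}s\,\nabla^2H(x+she)(e,e)\,ds.\label{e:value}
\end{gather}
Taking $\xi=e$ in \eqref{e:slope} gives $\|e\|\le\|a\|/c_H$ and $|\psi|\le a\cdot e\le\|a\|^2/c_H$. So $v_{a-t\one}(x)$ vanishes unless $|t-a\cdot x|\le h\|a\|^2/c_H$, and its norm is at most $h\|a\|/(4c_H)$. This proves the uniform bound.

Let $x$ range over a compact neighborhood in $\Do$ of the given set. At $h=0$, \eqref{e:slope} is an invertible linear equation with solution $a^\sharp(x)$. So for small $h$ it has a unique solution with $\|e\|\le2\|a\|/c_H$, and this solution is smooth in $(x,P,h)$, including at $h=0$. At $h=0$ we have $\psi=(\frac12-P)\,a\cdot a^\sharp(x)$, so $\partial_P\psi<0$ for small $h$. By Lemma \ref{l:static}(c), \eqref{e:value} is then a decreasing diffeomorphism from $P\in(0,1)$ onto the set of thresholds with $0<P_{a-t\one}(x)<1$. Changing variables,
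\[V_\beta(x)=\int_0^1k(a\cdot x+h\psi)\,P(1-P)\,(-\partial_P\psi)\,e\,dP .\]
This is smooth in $(x,h)$, and at $h=0$ it equals the stated limit. By continuity in $t$, $P_{a-t\one}(x)$ is $1$ at lower thresholds and $0$ at higher ones. Hence
\[\int k(t)P_{a-t\one}(x)\,dt=\int_0^1\int_{-\infty}^{a\cdot x+h\psi}k(t)\,dt\,dP,\]
which is also smooth.
\end{proof}

We use Lemma \ref{l:band} as follows. Given finitely many bands of admissible tastes with total mass $m$, let $\nu$ be their sum divided by $m$, and set $\rho=m\beta^2$. Then $g(x)$ equals $\pi-x$ plus the sum of the bands' fields $V_\beta(x)$. We also need a standard approximation.

\begin{lemma}\label{l:ridge}
Let $O$ be a nonempty open subset of a Euclidean space, and let $\Phi$ be smooth. On any compact set, $\nabla\Phi$ can be approximated in $C^r$ by finite sums $\sum_j\varphi_j(\langle\alpha_j,\xi\rangle)\alpha_j$, with $\alpha_j\in O$ and each $\varphi_j:\R\to\R$ smooth and bounded.
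\end{lemma}
\begin{proof}
Approximate $\Phi$ in $C^{r+1}$ by a polynomial. Suppose a linear functional on homogeneous polynomials of degree $m$ vanishes on $\langle\alpha,\cdot\rangle^m$ for all $\alpha\in O$. It then does so for all $\alpha$, and is zero by polarization. So the polynomial is a linear combination of such powers. Differentiate, and cut off the resulting functions of one variable outside a large interval.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:real}]
Shrink $\eta$ so that every vector within $\eta$ of $\bar u$ is admissible.

\medskip\noindent\emph{Step 1: A band that rotates.}
The set $\{x\in\Do:\bar u\cdot x=0\}$ has dimension $d-1\ge1$, so it contains a segment that runs to the boundary of $\Delta$. If $\nabla^3H$ vanished on this segment, $\nabla H$ would be bounded along it, contrary to Assumption \ref{a:H}. So we can choose $x^*$ with $\bar u\cdot x^*=0$ and $\mathcal C:=\nabla^3H(x^*)\ne0$. Let $\langle\cdot,\cdot\rangle=\nabla^2H(x^*)$ and
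\[\mathcal A=\{a:a\cdot x^*=0,\ \|a-\bar u\|<\eta/2\}.\]
For $a\in\mathcal A$ write $\alpha=a^\sharp(x^*)$, so that $a\cdot x=\langle\alpha,x-x^*\rangle$. These vectors $\alpha$ form an open set $O\subset E$. Define
\[W_a(x)=\frac{a\cdot a^\sharp(x)}{\|\alpha\|_*^2}\,a^\sharp(x),\qquad\text{so that }W_a(x^*)=\alpha.\]
Differentiating the equation that defines $a^\sharp$ gives
\[\langle DW_a(x^*)\xi,\xi'\rangle=-\mathcal C(\alpha,\xi,\xi')-\mathcal C(\alpha,\alpha,\xi)\,\langle\alpha,\xi'\rangle/\|\alpha\|_*^2 .\]
This is symmetric in $(\xi,\xi')$ only if $\mathcal C(\alpha,\alpha,\cdot)$ is a multiple of $\langle\alpha,\cdot\rangle$. Suppose that held for all $\alpha\in O$. It is a polynomial condition, so it would hold for all $\alpha$. The cubic $\mathcal C(\alpha,\alpha,\alpha)$ would then be constant on the unit sphere, which is connected because $d\ge2$. The cubic is odd, so it would vanish, contrary to $\mathcal C\ne0$. Fix $a_0\in\mathcal A$ for which $DW_{a_0}(x^*)$ is not symmetric.

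Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ near $0$, and supported where $\|t\one\|<\eta/2$. Let $U=\{\|x-x^*\|_*\le r_0\}\subset\Do$ be so small that $\chi(a\cdot x)=1$ on $U$ for all $a\in\mathcal A$. Take $a\in\mathcal A$ and a smooth bounded function $k\ge0$, and consider the band with density $6\chi k/\|\alpha\|_*^2$. We call $k$ its \emph{profile}. Its tastes are within $\eta$ of $\bar u$. By Lemma \ref{l:band}, its field tends to $k(a\cdot x)W_a(x)$ in $C^r(U)$, and has $\|\cdot\|_*$-norm at most $C_a\sup k$ on all of $\Do$.

Choose $c>0$ so small that $cW_{a_0}$ is $\frac12$-Lipschitz on $U$ and $c(\|\alpha_0\|_*+C_{a_0})\le r_0/2$. Write
\[-I+cDW_{a_0}(x^*)=A-S,\]
with $A$ antisymmetric and $S$ symmetric. Then $A\ne0$ and $S\ge\frac12I$. None of these choices depends on $\Phi$.

\medskip\noindent\emph{Step 2: Reproducing $\Phi$ with bounded profiles.}
We construct a field
\[G(\xi)=(A-S)\xi+\sum_{j=1}^N\varphi_j(\langle\alpha_j,\xi\rangle)\,\alpha_j,\]
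with $\alpha_j\in O$ and $\varphi_j$ smooth and bounded. It will be within $\eta'/2$ of $A\xi+\nabla\Phi$ in $C^r$ on $\{\|\xi\|_*\le R\}$, and satisfy $\langle G(\xi),\xi\rangle<0$ whenever $\|\xi\|_*\ge R$.

Take a basis $\alpha_1,\dots,\alpha_d$ in $O$. Let $l=R\max_{j\le d}\|\alpha_j\|_*$, and let $\Pi$ be the compact set on which $|\langle\alpha_j,\xi\rangle|\le l+1$ for all $j\le d$. Apply Lemma \ref{l:ridge} to $\Phi+\frac12\langle S\xi,\xi\rangle$ on $\Pi$, and use the result as the terms with $j>d$. If the approximation is close enough, both requirements hold on $\Pi$ before the terms with $j\le d$ are added.

For $j\le d$ let $\varphi_j=-K\omega$. Here $\omega$ is smooth, odd, and nondecreasing, with $\omega=0$ on $[-l,l]$ and $\omega=1$ on $[l+1,\infty)$. These terms vanish when $\|\xi\|_*\le R$, and their inner product with $\xi$ is never positive. Outside $\Pi$ it is at most $-K\max_{j\le d}|\langle\alpha_j,\xi\rangle|\le-Kc'\|\xi\|_*$, for a constant $c'>0$. The terms with $j>d$ are bounded and $\langle(A-S)\xi,\xi\rangle\le0$, so a large $K$ gives the second requirement outside $\Pi$.

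\medskip\noindent\emph{Step 3: The platform.}
Fix $M>\max_j\sup|\varphi_j|$. Give $a_0$ the constant profile $c$. For $j\ge1$, give the vector $a_j\in\mathcal A$ that corresponds to $\alpha_j$ the profile $\epsilon(M+\varphi_j(t/\epsilon))$. Set
\[\pi=x^*-c\alpha_0-\epsilon M\sum_{j\ge1}\alpha_j .\]
For small $\epsilon$, $\pi\in U$ and $\|\pi-x^*\|_*>\epsilon R$. For every $\beta$, the field $g(x)$ differs from $x^*-x$ by at most $r_0/2+O(\epsilon)<3r_0/4$. So $\langle g(x),x-x^*\rangle<0$ outside $U$.

Where $x=x^*+\epsilon\xi\in U$, the limit of $\hat g$ as $\beta\to\infty$ is
\[G_\epsilon(\xi)=-\xi+\frac c\epsilon\big(W_{a_0}(x)-\alpha_0\big)+\sum_{j\ge1}\Big[M\big(W_{a_j}(x)-\alpha_j\big)+\varphi_j(\langle\alpha_j,\xi\rangle)W_{a_j}(x)\Big].\]
The second term has norm at most $\|\xi\|_*/2$. The sum is bounded by a constant $K'$ that does not depend on $\epsilon$. So $\langle G_\epsilon(\xi),\xi\rangle<0$ when $\|\xi\|_*>2K'$. On bounded sets, $G_\epsilon\to G$ in $C^r$ as $\epsilon\to0$. Hence for small $\epsilon$, $G_\epsilon$ satisfies (a), and it satisfies (b) on the compact set where $x\in U$. Fix such an $\epsilon$, and then take $\beta$ large. Smoothness follows from Lemma \ref{l:band}. All the inequalities are strict on compact sets or hold with a uniform margin, so they survive small changes in $(\pi,\rho)$.
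\end{proof}

\begin{proof}[Proof of Theorem \ref{t:any}]
Take $x^*$, the inner product, and $A$ from Lemma \ref{l:real}. Let $y^*=y(x^*)$.

\medskip\noindent\emph{Step 1: Coordinates.}
Choose an orthonormal basis $e_1,\dots,e_d$ of $E$ in which $A_{j,j+1}\ne0$ for all $j<d$, and $y(e_1)\ne0$. Such a basis exists because each of these quantities is a real-analytic function of the basis, and is not identically zero on the connected group $SO(d)$. Let $N$ be the strictly upper triangular matrix with $N_{jl}=2A_{jl}$ for $j<l$. Then $N-A$ is symmetric, so $N\xi$ equals $A\xi$ plus a gradient.

Set $m_1=1/y(e_1)$ and $m_{j+1}=m_j/N_{j,j+1}$. For $\sigma>0$, define coordinates $X$ by $\xi_j=\sigma^{j-1}m_jX_j$. Let
\[F(X)=\int_0^{X_d}f(X_1,\dots,X_{d-1},t)\,dt,\qquad\Psi(\xi)=\sigma^{2d-1}m_d^2\,F(X).\]
In these coordinates and the time variable $\sigma t$, the equation $\dot\xi=N\xi+\nabla\Psi(\xi)$ becomes
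\begin{align*}
X_j'&=X_{j+1}+\sum_{l>j+1}\sigma^{l-j-1}\frac{N_{jl}m_l}{m_j}X_l+\sigma^{2(d-j)}\frac{m_d^2}{m_j^2}\,\partial_jF(X)\qquad(j<d),\\
X_d'&=f(X).
\end{align*}
Let $Z_f(X)=(X_2,\dots,X_d,f(X))$. Since $f-f_0$ has compact support, $\nabla F$ grows at most linearly. So the field above differs from $Z_f$ by $O(\sigma)(1+\|X\|)$, and it converges to $Z_f$ with all derivatives on compact sets as $\sigma\to0$. Also, $y(\xi)$ equals $X_1$ plus a linear function of $X$ of order $\sigma$.

\medskip\noindent\emph{Step 2: Global attraction.}
The linear field $Z_{f_0}$ is stable, so there is a positive definite quadratic form $Q(X)$ whose derivative along it is $-\|X\|^2$. Choose $q$ so that $\{Q<q\}$ contains $B$ and the support of $f-f_0$. For small $\sigma$, $Q$ has a negative derivative along the field of Step 1 wherever $Q\ge q$.

Add the gradient field $-\omega(\|\xi\|_*^2)\xi$. Here $\omega\ge0$ is smooth, vanishes on a ball containing $\{Q\le2q\}$, and equals a large constant for $\|\xi\|_*\ge R$. This field can only lower the derivative of $Q$. Since the other terms grow at most linearly, the total has a negative inner product with $\xi$ for $\|\xi\|_*\ge R$. The total has the form $A\xi+\nabla\Phi$, so Lemma \ref{l:real} applies to it. Use that lemma with $r+d$ derivatives and a small $\eta'$.

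On the resulting platform, $\|\xi\|_*$ has a negative derivative where $\|\xi\|_*\ge R$, and $Q$ has a negative derivative on the compact set $\{\|\xi\|_*\le R,\ Q\ge q\}$. Solutions stay in compact subsets of $\Do$, because $g_i(x)\ge\pi_i-(1+\rho)x_i$. So every solution enters $D=\{x^*+\epsilon\xi:Q\le q\}$ and remains there. Where $\|\xi\|_*^2$ or $Q$ attains its maximum over a compact invariant set, its derivative is zero. Every such set therefore lies in the interior of $D$. With Lemma \ref{l:urn}(a), this proves (a).

\medskip\noindent\emph{Step 3: The scalar equation.}
Let $\tilde Z$ be the platform's field in the coordinates $X$ and the rescaled time, viewed as a differential operator. Let $o=(y(x)-y^*)/\epsilon=y(\xi)$. By taking $\sigma$ and then $\eta'$ small, we make $(\tilde Z,o)$ as close as we like to $(Z_f,X_1)$ in $C^{r+d}$ on $\{Q\le2q\}$. Then $J=(o,\tilde Zo,\dots,\tilde Z^{d-1}o)$ is close to the identity in $C^{r+1}$. So it is a diffeomorphism on this convex set, and the image of $\{Q\le q\}$ contains $B$. Finally, $\tilde f=(\tilde Z^do)\circ J^{-1}$ is close to $f$ in $C^r$. This proves (b). The claim about nearby $(\pi,\rho)$ comes from Lemma \ref{l:real}.
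\end{proof}

\begin{proof}[Proof of Corollary \ref{c:non}]
Let $f(X)=f_0(X)+(d+1)\chi(X)X_d$, where $\chi$ is smooth with compact support and $\chi(0)=1$. The only zero of $Z_f$ is the origin. The Jacobian there is invertible and has trace $1$. Apply the construction of Theorem \ref{t:any}, with $B$ the unit ball and a small error. The platform has a unique steady state $\hat x$, and $Dg(\hat x)$ has positive trace. By Lemma \ref{l:real}, $\hat x\ne\pi$. So a positive mass of users has $v_u(\hat x)\neq0$, and $0<\bar P(\hat x)<1$. Lemma \ref{l:urn}(b) gives $\mathbb P(x_n\to\hat x)=0$.

If $y_n$ converges, then $y$ is constant on the invariant set $\Lambda\subset D$. All time derivatives of $y$ vanish there, so $J(\Lambda)$ is a single point. Then $\Lambda=\{\hat x\}$, which has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
\emph{Step 1: The target.}
Take an ellipse in $\Do$ that passes through a point $x'$ with $y(x')<\eta$ and a point $\bar x$ with $y(\bar x)>1-\eta$. In suitable affine coordinates $X$, it is the zero set of $\Theta=(X_1^2+X_2^2-1)^2+\sum_{j>2}X_j^2$. Let $K\subset\Do$ be a compact neighborhood of it, and choose $\pi\in\Do$ with $y(\pi)<\min_Ky$.

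Let $\mathcal A$ be a ball around the indicator vector of the true types, so small that for all $a\in\mathcal A$:
\begin{itemize}
\item $a\cdot(x-\pi)>0$ and $a-(a\cdot x)\one$ is admissible, for all $x\in K$;
\item $a\cdot x>a\cdot x'$ for all $x\in\Delta$ with $y(x)\ge\eta$.
\end{itemize}
Choose $a_1,\dots,a_d\in\mathcal A$ so that $\xi_j=a_j\cdot(x-\pi)$ are affine coordinates. They are positive on $K$. Norms and gradients below are Euclidean in these coordinates.

Let $G$ be the affine field $(\dot X_1,\dot X_2,\dot X_3,\dots)=(-X_2,X_1,0,\dots)$ minus $\nabla\Theta$. Choose $q>0$ so small that the tube $D=\{\Theta\le q\}$ lies in $K$ and has three properties. Along $G$, $\Theta$ has a negative derivative on the boundary of $D$. Along $G$, the polar angle of $(X_1,X_2)$ has a positive derivative on $D$. The cross-sections of $D$ at the angles of $x'$ and $\bar x$ lie in $\{y<\eta\}$ and $\{y>1-\eta\}$.

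If a positive multiple of $g$ is uniformly close to $G$ on $D$, then $D$ is a trap, and every forward orbit in $D$ visits both cross-sections.

\medskip\noindent\emph{Step 2: The platform.}
Write $G=N\xi+\nabla\Phi$, where the matrix $N$ has zero diagonal. Let $F$ be a smooth function on $\R^d$ that equals $-\sum_{j\ne l}N_{jl}\,\xi_l\,\xi_j\log\xi_j$ near $D$. Then $-\xi_j\partial_j^2F=(N\xi)_j$ there. For small $\tau>0$, the function
\[H=\tfrac12\|\xi\|^2+\tau F+\tau^2\sum_ix_i\log x_i\]
is regular, and $(\nabla^2H)^{-1}=I-\tau\nabla^2F+O(\tau^2)$ on $D$.

For each $j\le d$, take a band with vector $a_j$ whose density satisfies $k_j(a_j\cdot x)=6\xi_j$ near $D$. Cut the density off so that all its tastes are admissible. The inflow term $\pi-x$ is $-\xi$. Let $e_j$ be the $j$th coordinate vector. By Lemma \ref{l:band}, the limit of $g$ on $D$ as $\beta\to\infty$ is
\[-\xi+\sum_j\xi_j\,[(\nabla^2H)^{-1}]_{jj}\,(\nabla^2H)^{-1}e_j=\tau\big[N\xi-\nabla(\xi\cdot\nabla F-F)\big]+O(\tau^2).\]

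By Lemma \ref{l:ridge}, approximate $\nabla(\Phi+\xi\cdot\nabla F-F)$ on $D$ by $\sum_m\varphi_m(\alpha_m\cdot\xi)\alpha_m$, where each $\alpha_m$ is the gradient of $a\cdot x$ for some $a\in\mathcal A$. Fix $M>\max_m\sup|\varphi_m|$. Add bands for these vectors, with densities $6\tau(M+\varphi_m)/\|\alpha_m\|^2$ as functions of $\alpha_m\cdot\xi$, cut off as before. On $D$ they contribute $\tau\sum_m(M+\varphi_m)\alpha_m+O(\tau^2)$. Remove the constant $\tau M\sum_m\alpha_m$ by shifting each $k_j$ by a constant of order $\tau$ before the cutoff. For small $\tau$ these densities stay positive near $D$. Taking $\tau$ small and then $\beta$ large makes $g/\tau$ as close to $G$ on $D$ as Step 1 requires.

\medskip\noindent\emph{Step 3: Reaching the trap.}
Let $b=a_1-(a_1\cdot x')\one$. If $b\cdot x>0$, a positive mass of users in the first band has $u\cdot x>0$. They prefer always sharing to never sharing, so $\bar P(x)>0$. Both $x_0$ and $\bar x$ satisfy $b\cdot x>0$, and $\bar x\ge\pi/(1+\rho)$ for large $\beta$. By Lemma \ref{l:urn}, with positive probability $\Lambda$ contains a forward orbit in $D$.
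\end{proof}

\begin{proof}[Proof of Theorem \ref{t:df}]
Write the composition as $x=(y,q_1,q_2)$, and let $m=\theta_1q_1+\theta_2q_2$. Put $(\delta_I,\lambda_I)=(\delta,\lambda)$ and $(\delta_M,\lambda_M)=(1-\delta,0)$. Since $\mu>1+\lambda$, a story that fails the check is never shared. As in DF, a user who shares stories of interest level $\ell$ when they pass obtains
\[\frac{(1+\lambda_\ell)y-2(\mu-1-\lambda_\ell)\delta_\ell\,m(1-a)}{y+2\delta_\ell(1-y)}-\beta a^2 .\]
For large $\beta$, the maximizer $a_\ell$ and the maximum $V_\ell$ are smooth in $x$, in $1/\beta$, and in the other parameters, including at $1/\beta=0$, where $a_\ell=0$. The user considers stories of level $\ell$ with a probability $s_\ell$ that equals $1$ if $V_\ell>0$ and $0$ if $V_\ell<0$.

Let $\mathcal G(x)$ be the set of values of $\mathbb E[\zeta-|\zeta|x]$ under these choices, where $\zeta$ is the increment of the stock. It is compact and convex, and has a closed graph in $x$ and the parameters. A steady state is a point with $0\in\mathcal G(x)$. Let $g_M$ and $g_S$ be the drifts when $(s_M,s_I)$ is $(1,0)$ and $(1,1)$.

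\medskip\noindent\emph{Step 1: Steady states.}
We show that every steady state satisfies
\begin{equation}\label{e:repel}
V_M>0,\qquad\nabla V_I\cdot g_S>0>\nabla V_I\cdot g_M .
\end{equation}
By compactness and the closed graph, it suffices to check this at the stated parameters with $1/\beta=0$. A steady state has $y>0$. Let $o_i=q_i/y$ and $R=\theta_1o_1+\theta_2o_2$. Then $V_\ell$ is a positive smooth multiple of $R_\ell-R$, where
\[R_I=2/37\in(0.0540,\,0.0541),\qquad R_M=2/13.\]
Along the drift,
\[\dot o_i=(\kappa_i-o_i)/y-5k_io_i,\qquad k_i=\sum_\ell s_\ell\big(\tfrac12-\delta_\ell\theta_i\big).\]
Here $k=s_M(0.45,\,0.26)+s_I(0.35,\,-0.22)$. Since $s_I>0$ implies $s_M=1$, we have $k\ge0$. At a steady state,
\[o_i=\frac{\kappa_i}{1+5yk_i},\qquad y(1+o_1+o_2)=1.\]
So $R\le\theta\cdot\kappa=0.1384<R_M$, which gives $V_M>0$ and $s_M=1$. For fixed $k$, the first formula makes $o_i$ decreasing in $y$ and $y(1+o_1+o_2)$ increasing in $y$.

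Suppose $s_I=0$. At $y=0.83$ the formula gives $o<(0.1744,\,0.0193)$ and $y(1+o_1+o_2)<1$. So $y>0.83$ and $R<0.0535<R_I$, which requires $s_I=1$.

Suppose $s_I=1$. At $y=0.88$ the formula gives $o>(0.1106,\,0.0340)$ and $y(1+o_1+o_2)>1$. So $y<0.88$ and $R>0.0547>R_I$, which requires $s_I=0$.

Hence $0<s_I<1$ and $R=R_I$. Since $k_1\le0.8$, we have $o_1\ge0.1$ and so $y<0.92$. Since also $k_2\ge0.04$,
\[\frac{\theta_2o_2}{\theta_1o_1}\le0.384\,\frac{1+4y}{1+0.2y}<1.52<\frac{0.35}{0.22}.\]
Therefore $\nabla R\cdot(g_S-g_M)=-5(0.35\,\theta_1o_1-0.22\,\theta_2o_2)<0$. Together with $(1-s_I)g_M+s_Ig_S=0$, this gives \eqref{e:repel}.

\medskip\noindent\emph{Step 2: The process cannot stay near the steady states.}
Let $O$ be a neighborhood of the set of steady states on which \eqref{e:repel} holds with a uniform margin $c>0$. If $x_n\in O$, then
\[\mathbb E\big[\,|V_I(x_{n+1})|\ \big|\ z_0,\dots,z_n\big]\ge|V_I(x_n)|+c/|z_n|-O(n^{-2}).\]
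To see this, condition on the rule the user adopts, expand $V_I$ to first order, and use $\mathbb E|\cdot|\ge|\mathbb E\,\cdot|$. When $V_I(x_n)\ne0$, the drift of $V_I$ has the sign of $V_I(x_n)$. When $V_I(x_n)=0$, it has absolute value at least $c$ under either rule.

The bounded process $|V_I(x_n)|$ has increments of order $1/n$, so its martingale part converges almost surely. Since $\sum1/|z_n|=\infty$, almost surely $x_n\notin O$ infinitely often.

\medskip\noindent\emph{Step 3: The share cannot converge.}
Suppose $y_n$ converges. Since $x_{n+1}-x_n\to0$, $\Lambda$ is a point or a segment on which $y$ is constant. Let $x$ be that point, or a point in the relative interior of the segment, and suppose $0\notin\mathcal G(x)$. Then some linear function $\phi$ is bounded below by a positive constant on $\mathcal G(x'')$ for all $x''$ near $x$. As in \eqref{e:sa} below, the increments of $\phi(x_n)$ equal the drift divided by $|z_n|$ plus the terms of an almost surely convergent series.

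If $\Lambda=\{x\}$, this gives $\phi(x_n)\to\infty$, which is impossible. If $\Lambda$ is a segment, perturb $\phi$ so that it is not constant on $\Lambda$. Then $\phi(x_n)$ must cross a small interval around $\phi(x)$ downward infinitely often. During late crossings $x_n$ is near $x$, so the drift is positive and the tail of the series is too small to produce them.

Hence every point of $\Lambda$ is a steady state. Then $x_n\in O$ for all large $n$, which has probability zero by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shannon}]
The aligned chord has lower endpoint $\bar\gamma_i=\pi_i/(1+sb_i)$. Equation \eqref{e:quad} has no root in $(0,1)$ if $s\ge1$, or if $s<0$ and $\rho<\bar\rho$. If $0<s<1$, its only root in $(0,1)$ is $P^+$, and $\pi$ is not a steady state because it is interior to the chord. Theorem \ref{t:conv} settles these cases.

We have $P(x)=0$ if and only if $T_x$ is feasible in \eqref{e:dual}, that is, if and only if $b\cdot x\le0$. Let $s<0$, so that $b\cdot\pi<0$. Once $b\cdot z_n\le0$, nobody shares again and $x_n\to\pi$. Before then, a long enough run of shared false stories makes $b\cdot z_n\le0$, and such a run has positive probability.

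If also $\rho>\bar\rho$, then \eqref{e:quad} has two roots $P^-<P^+$ in $(0,1)$. Near the corresponding points, $x_i=\gamma_i(1+Pb_i)$ with $b\cdot\gamma=0$ defines smooth coordinates $(\gamma,P)$, and $g$ is smooth. The right side of \eqref{e:P} has a positive derivative at $P^-$, so Lemma \ref{l:urn}(b) excludes that limit. Its derivative at $P^+$ is negative.

For the remaining directions, let $\omega=\gamma-\bar\gamma$. Equation \eqref{e:ode} reads
\[(1+Pb_i)\dot\omega_i=-(1+sb_i)\omega_i+\big(s-P+\rho P(1-P)-\dot P\big)b_i\gamma_i .\]
Multiply by $\omega_i/\gamma_i$, sum over $i$, and use $b\cdot\omega=0$:
\[\sum_i\frac{1+Pb_i}{\gamma_i}\,\omega_i\dot\omega_i=-\sum_i\frac{1+sb_i}{\gamma_i}\,\omega_i^2 .\]
The set $\{\omega=0\}$ is locally invariant, so the linearization at $x^+$ is block triangular. The identity gives a quadratic Lyapunov function for its $\omega$ block. Hence $x^+$ is asymptotically stable, and a small closed ball around it is a trap that contains no other steady state. Finally, $b\cdot x^+>0$, and $g(x^+)=0$ implies $x^+\ge\pi/(1+\rho)$. Lemma \ref{l:urn}(c) shows that $x^+$ is the limit with positive probability when $b\cdot x_0>0$.
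\end{proof}

\section*{Appendix B: Urn Models}

A compact invariant set is \emph{internally chain transitive} if, for all $\varepsilon,T>0$, any two of its points can be joined by finitely many orbit segments in the set, each of duration at least $T$, with jumps smaller than $\varepsilon$. We use two published results.

\medskip\noindent\textbf{Limit sets} (Bena\"im, 1999, Proposition 4.1 and Theorem 5.7). Let $g$ be bounded and Lipschitz, and let $x_n$ be a bounded sequence with $x_{n+1}-x_n=c_n(g(x_n)+U_{n+1})$. Suppose that $c_n>0$, $c_n\to0$, $\sum c_n=\infty$, and $\sum c_nU_{n+1}$ converges. Then the limit set of $x_n$ is internally chain transitive for $\dot x=g(x)$. In particular it is connected and invariant.

\medskip\noindent\textbf{Unstable points} (Pemantle, 1990, Theorem 1). Let $Z_{n+1}-Z_n=(F(Z_n)+U_{n+1})/(n+1)$, where the $U_n$ are bounded martingale differences. Let $F$ be smooth near a zero $\hat Z$ at which $DF$ has an eigenvalue with positive real part. Suppose that, for $Z_n$ near $\hat Z$, $\mathbb E[(U_{n+1}\cdot e)^+\mid\mathcal F_n]$ is bounded away from zero over unit vectors $e$. Then $\mathbb P(Z_n\to\hat Z)=0$.

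\begin{proof}[Proof of Lemma \ref{l:urn}]
(a) Let $\zeta_{n+1}=z_{n+1}-z_n$. Then $\zeta_{n+1}\ge\pi$ and $1\le|\zeta_{n+1}|\le1+\rho$. So $x_n$ stays in a compact subset of $\Do$. By Lemma \ref{l:static}, $g$ is Lipschitz near this set, and we may modify it elsewhere to be globally Lipschitz and bounded. We have
\begin{equation}\label{e:sa}
x_{n+1}-x_n=\frac{\zeta_{n+1}-|\zeta_{n+1}|x_n}{|z_{n+1}|}=\frac{g(x_n)+M_{n+1}}{|z_n|}+O(|z_n|^{-2}),
\end{equation}
where the $M_n$ are bounded martingale differences. Since $|z_0|+n\le|z_n|\le|z_0|+(1+\rho)n$, the martingale $\sum M_{n+1}/|z_n|$ is bounded in $L^2$ and converges. The result on limit sets then applies to almost every path.

(b) Let $m(x)=g(x)+(1+\rho\bar P(x))x$, which is the expected increment of the stock. Then $Z_n=z_n/n$ satisfies $Z_{n+1}-Z_n=(\zeta_{n+1}-Z_n)/(n+1)$, with mean field $F(Z)=m(Z/|Z|)-Z$. If $x_n\to\hat x$, the strong law for martingales gives $Z_n\to\hat Z=m(\hat x)$.

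The map $Z\mapsto Z/|Z|$ sends $F$ to $g/|Z|$. So $Dg(\hat x)/|\hat Z|$ is a quotient of $DF(\hat Z)$, which therefore has an eigenvalue with positive real part. Near $\hat x$, not sharing and sharing each type all have probabilities bounded away from zero, because $0<\bar P(\hat x)<1$ and posteriors are interior. The corresponding $d+2$ increments affinely span $\R^{d+1}$. This gives the noise condition in Pemantle's theorem.

(c) Let $c^i\in\Do$ be the composition of the increment when type $i$ is shared. Since $\bar x\ge\pi/(1+\rho)$, it is a convex combination $\sum_i\omega_ic^i$. In particular $b\cdot c^i>0$ for some $i$. Let this type be shared many times in a row. After that, let the types be shared in proportions $\omega$, with bounded rounding error. If the first run is long enough, $b\cdot z_n$ stays positive throughout. So every finite part of this path has positive probability, and along it $x_n\to\bar x$. Thus the process reaches $D$ with an arbitrarily large stock $z$ with positive probability.

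From there, Doob's inequality shows that with probability at least $\frac12$ all partial sums of the martingale and remainder terms in \eqref{e:sa} are smaller than $|z|^{-1/4}$. On this event, Gronwall's inequality shows that after each visit to $D$ the path stays close to a solution for time $T+1$. Since $D$ is a trap, the path returns to $D$ infinitely often when $|z|$ is large.
\end{proof}

The last lemma is a form of Proposition 6.4 in Bena\"im (1999).

\begin{lemma}\label{l:chain}
Let $\Lambda$ be internally chain transitive, and let $L:\Lambda\to\R$ be continuous and nondecreasing along orbits. Let $\mathcal V$ be the set of values that $L$ takes on forward orbits along which it is constant. If $\mathcal V$ is at most countable, then $L$ is constant on $\Lambda$.
\end{lemma}
\begin{proof}
Otherwise choose $c\notin\mathcal V$ strictly between the minimum and the maximum of $L$. From each point of the compact set $\{L\ge c\}$, $L$ eventually exceeds $c$. By compactness there are $T,\varepsilon>0$ such that $L\ge c+\varepsilon$ at all times after $T$, from every such point. A chain with segments of duration at least $T$ and sufficiently small jumps therefore cannot leave $\{L\ge c\}$. This contradicts chain transitivity.
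\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Acemoglu, D., A. Ozdaglar, and J. Siderius (2024). A model of online misinformation. \emph{Review of Economic Studies} 91, 3117--3150.
\item Arneodo, A., P. Coullet, and C. Tresser (1982). Oscillators with chaotic behavior: An illustration of a theorem by Shil'nikov. \emph{Journal of Statistical Physics} 27, 171--182.
\item Barilla, C. (2025). When and what to learn in a changing world. arXiv:2510.17757.
\item Barrientos, P. G., S. Ib\'a\~nez, and J. A. Rodr\'iguez (2011). Heteroclinic cycles arising in generic unfoldings of nilpotent singularities. \emph{Journal of Dynamics and Differential Equations} 23. arXiv:1507.06249.
\item Bena\"im, M. (1999). Dynamics of stochastic approximation algorithms. \emph{S\'eminaire de Probabilit\'es XXXIII}, 1--68.
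\item Bena\"im, M., and M. W. Hirsch (1995). Dynamics of Morse--Smale urn processes. \emph{Ergodic Theory and Dynamical Systems} 15, 1005--1030.
\item Boldrin, M., and L. Montrucchio (1986). On the indeterminacy of capital accumulation paths. \emph{Journal of Economic Theory} 40, 26--39.
\item Caplin, A., and M. Dean (2013). Behavioral implications of rational inattention with Shannon entropy. NBER Working Paper 19318.
\item Caplin, A., M. Dean, and J. Leahy (2022). Rationally inattentive behavior: Characterizing and generalizing Shannon entropy. \emph{Journal of Political Economy} 130, 1676--1715.
\item Danenberg, T., and D. Fudenberg (2024). Endogenous attention and the spread of false news (extended cut). arXiv:2406.11024.
\item Dasaratha, K., and K. He (2026). Learning from viral information. arXiv:2210.01267, version of June 2026.
\item Debreu, G. (1974). Excess demand functions. \emph{Journal of Mathematical Economics} 1, 15--21.
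\item Lin, V. Ya., and A. Pinkus (1993). Fundamentality of ridge functions. \emph{Journal of Approximation Theory} 75, 295--311.
\item Mantel, R. (1974). On the characterization of aggregate excess demand. \emph{Journal of Economic Theory} 7, 348--353.
\item Mat\v{e}jka, F., and A. McKay (2015). Rational inattention to discrete choices: A new foundation for the multinomial logit model. \emph{American Economic Review} 105, 272--298.
\item Papanastasiou, Y. (2020). Fake news propagation and detection: A sequential model. \emph{Management Science} 66, 1826--1846.
\item Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Annals of Probability} 18, 698--712.
\item Sims, C. A. (2003). Implications of rational inattention. \emph{Journal of Monetary Economics} 50, 665--690.
\item Smale, S. (1976). On the differential equations of species in competition. \emph{Journal of Mathematical Biology} 3, 5--7.
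\item Sonnenschein, H. (1973). Do Walras' identity and continuity characterize the class of community excess demand functions? \emph{Journal of Economic Theory} 6, 345--354.
\item Vyas, R., K. Das, V. Kavitha, and S. Roy (2026). Multi-type random game dynamics: Limits at discontinuities and cyclic limits. arXiv:2602.13032.
\end{list}

\end{document}
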